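\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\List}{\mathsf{List}}
\DeclareMathOperator{\hd}{\mathsf{hd}}
\DeclareMathOperator{\tl}{\mathsf{tl}}
\DeclareMathOperator{\cons}{\mathsf{cons}}
\DeclareMathOperator{\dl}{\mathsf{dl}}
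\DeclareMathOperator{\ev}{\mathsf{ev}}
\DeclareMathOperator{\od}{\mathsf{od}}
\DeclareMathOperator{\ins}{\mathsf{ins}}
\DeclareMathOperator{\sh}{\mathsf{sh}}
\DeclareMathOperator{\map}{\mathsf{map}}
\DeclareMathOperator{\col}{\mathsf{col}}
\DeclareMathOperator{\diag}{\mathsf{diag}}

\title{Computable Semantics for Partial Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a variety theorem for the models of partial equational theories in partial recursive functions. Consider a computably enumerable theory, with any number of sorts, in which every non-initial model has a global element. We show that its category of computable models is that of a \emph{finite} single-sorted theory. If its set-theoretic models form an exact category, the finite theory can be taken to be an ordinary equational one. Finite theories also capture classes that are not first-order, such as the locally finite groups. In particular, computable simplicial sets are the computable algebras of a finitely based variety, and every recursively presented ring has the same category of computable modules as some finitely presented ring. The proofs rest on a Tennenbaum theorem for equational logic.
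\end{abstract}

\maketitle

\section{Introduction}

To describe a class of structures, an algebraist writes down operations and equations. The work of Birkhoff~\cite{Bir35} and Lawvere~\cite{Law63} shows that little is lost in passing from the description to the class: the category of models determines the theory, up to splitting idempotents. The limitations of a language are therefore visible in its semantics. Rational vector spaces cannot be described by finitely many operations and equations, even up to equivalence of categories. Torsion groups cannot be described by equations at all.

Di Liberti, Loregian, Nester and Soboci\'nski~\cite{DLNS} extended this picture to partial operations. Their theories take models in sets and partial functions, and their variety theorem identifies the categories of models as the locally finitely presentable (LFP) categories. By Gabriel--Ulmer duality~\cite{GU71}, the semantics again remembers the syntax.

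For computing, the relevant models are those that can be implemented. The first direction for future work in~\cite{DLNS} is accordingly to replace partial functions with partial \emph{recursive} functions, and to study the resulting \emph{computable varieties}. The basic question is what takes the place of the variety theorem. Which categories can a finite list of equations describe, if only computable models count?

\medskip
\textbf{Our contribution} is an answer for theories with \emph{enough points}, meaning that every non-initial model receives a map from the terminal one. This covers all theories with a zero object, as well as lattices, categories and simplicial sets. For such theories three classical distinctions disappear (Theorem~\ref{thm:main}). Finite theories describe the same computable varieties as arbitrary computably enumerable (c.e.) theories. They also express infinitary conditions, such as local finiteness. Finally, total operations suffice whenever the category of set-theoretic models is exact: the projective generators required by Lawvere's characterisation of varieties are no longer needed.

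The main tool is a finite set of equations whose computable models are precisely the standard structures of finitely supported lists. By compactness these equations have non-standard models, but a non-standard list would compute a separation of two recursively inseparable sets. Once lists are available, infinitely many operations can be packed into one, and infinitely many axioms can be checked at once. The difficulty is that equations are preserved by products. We therefore cannot have a sort of numbers or of truth values, and all computation has to be carried out on the \emph{positions} in a list.

The paper establishes the following:
\begin{itemize}
\item a Tennenbaum theorem for a finite equational theory of lists;
\item the elimination of ``ultimate'' equations, and of partiality from exact theories, both without any hypothesis on points;
\item the reduction of c.e.\ theories with enough points to finite single-sorted theories;
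\item applications, including a computable Morita equivalence between any recursively presented ring and a finitely presented one, and a finite equational theory whose computably valid identities form a $\Pi^0_3$-complete set.
\end{itemize}

\paragraph{\bf Related work.}
Several classical theorems trade an infinite presentation for a finite one with hidden structure. Higman~\cite{Hig61} embeds recursively presented groups in finitely presented ones. Craig and Vaught~\cite{CV58} finitely axiomatise first-order theories using additional predicates. Closest to our setting, Bergstra and Tucker~\cite{BT82} specify each computable data type by finitely many equations with hidden operations; see~\cite{Rod87} for parametrised types. These results produce embeddings, reducts, or models selected by initiality or finality. Here \emph{every} computable model counts, and we obtain an equivalence of categories. The hidden structure must therefore be unique and preserved by all homomorphisms.

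The exclusion of computable models by recursive inseparability goes back to Tennenbaum~\cite{Ten59}. In algebra it was used by Miller~\cite{Mil81} to build a finitely presented group none of whose non-trivial quotients has a solvable word problem; see also~\cite{Rau21}. Our recursive definitions on lists are in the style of stream calculus~\cite{Rut03}. Ultimate satisfaction of equations is due to Eilenberg and Sch\"utzenberger~\cite{ES76}, and its relation to closure properties to Ash~\cite{Ash85}. The towers of covers in \S\ref{sec:exact} are an effective form of the construction behind Barr's embedding theorem~\cite{Bar86}.

\paragraph{\bf Structure of the paper.}
\S\ref{sec:background} fixes terminology. Lists are axiomatised in \S\ref{sec:lists}. We eliminate ultimate equations in \S\ref{sec:ultimate}, infinite presentations in \S\ref{sec:finite}, and partiality in \S\ref{sec:exact}. The variety theorem and its applications are in \S\ref{sec:variety}.

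\section{Background material}\label{sec:background}

\subsection{Partial theories}
A \emph{signature} consists of sorts, operation symbols and predicate symbols. The last two are the generators of coarity $1$ and $0$ of~\cite{DLNS}. A structure interprets these as sets, partial functions and relations. A homomorphism is a family of total functions that preserves the predicates and the defined values of the operations.

An atomic formula is either $R(\bar t)$ or $s=t$, and asserts in particular that its terms are defined. A \emph{theory} $L$ is a signature with a set of sequents $\varphi\vdash\psi$, where $\varphi,\psi$ are finite conjunctions of atomic formulas in a context $\bar x$. We write $t\dn$ for $t=t$, and $s\simeq t$ for the two sequents $s\dn\vdash s=t$ and $t\dn\vdash s=t$. A theory is \emph{total} if it has no predicates, declares all operations total, and has only identities as further axioms. Thus total theories are ordinary many-sorted equational theories. Composition of unary operations is written as juxtaposition, from right to left.

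\begin{remark}
These are the partial equational theories of~\cite{DLNS} in a different notation. A conjunction is a string diagram with no outputs, so a sequent is an inequation between diagrams, and hence an equation. Conversely, by induction, every diagram denotes a tuple of terms restricted to the domain of a conjunction, so an equation between diagrams amounts to two sequents. Both translations are effective and preserve finiteness, models and homomorphisms.
\end{remark}

We use the following standard facts.

\begin{theorem}[\cite{AR94,PV07}]\label{thm:lfp}
The category $\Mod(L)$ of models is LFP. Each conjunction $\varphi(\bar x)$ presents a model $\ang{\bar x\mid\varphi}$, whose morphisms to $M$ are the tuples satisfying $\varphi$ in $M$. Up to isomorphism, these are the finitely presentable models. The elements of $\ang{\bar x\mid\varphi}$ are the terms provably defined from $\varphi$, modulo provable equality, in a finitary proof system.
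\end{theorem}

\subsection{Computable varieties}
A theory is \emph{finite} if it has finitely many sorts, symbols and axioms. It is \emph{c.e.}\ if these can be effectively enumerated. For a c.e.\ theory, morphisms between finitely presented models are represented by tuples of terms. Being a morphism, and equality of morphisms, are then c.e.\ conditions. Composites and finite colimits are computable.

\begin{definition}
A model is \emph{computable} if its carriers are c.e.\ subsets of $\N$, its operations are partial recursive and its predicates are c.e., all uniformly in the sort or symbol. Computable models and uniformly computable homomorphisms form the \emph{computable variety} $\Comp(L)$.
\end{definition}

Equality in a computable model is equality of numbers, and so it is decidable. All equivalences between computable varieties below are \emph{effective}: both functors, and the natural isomorphisms between them, are given by algorithms on indices.

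An extension $L\subseteq L'$ is \emph{determined} if the reduct $\Comp(L')\to\Comp(L)$ is an equivalence. To verify this we exhibit a functorial computable expansion of each computable $L$-model, and show that every computable $L'$-model is canonically and computably isomorphic to the expansion of its reduct.

\begin{notation}
We fix disjoint c.e.\ sets $J_0,J_1\subseteq\N$ that are recursively inseparable: every decidable set containing $J_0$ meets $J_1$.
\end{notation}

\subsection{Points}
\begin{definition}
A \emph{point} of a model $M$ is a homomorphism $1\to M$ from the terminal model. A theory has \emph{enough points} if every non-initial object of $\Mod(L)$ has a point.
\end{definition}

For the proofs we need a syntactic form of this condition.

\begin{definition}
A theory is \emph{based} if it has no nullary symbols and has a sort $O$ with total operations $z_s\colon O\to s$ and $b_s\colon s\to O$, computable from the sort $s$, subject to the following conditions. We have $z_O=b_O=\id$ and $b_sz_s=\id$. Every operation \emph{fixes points}, that is, $f(z(o),\dots,z(o))=z(o)$. Every predicate holds of $(z(o),\dots,z(o))$.
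\end{definition}

We omit the subscripts when they can be inferred.

\begin{lemma}\label{lem:based}
Let $L$ be a c.e.\ theory with enough points. There is a based c.e.\ theory $L_0$, total if $L$ is, such that $\Comp(L)$ is equivalent to the computable variety either of $L_0$, or of $L_0$ extended by one total constant of sort $O$.
\end{lemma}
\begin{proof}
Some finitely presentable model has a point. Otherwise they would all be initial, hence so would every model including $1$, which is absurd. Thus $1$ is a retract of a finitely presentable model, and is itself finitely presentable. If $L$ is total, the same argument shows that $1$ is a retract of a finitely generated free model. We may therefore add a sort $O=\Hom(1,-)$ by finitely many axioms. In the total case $O$ is a retract of a product of sorts, so identities suffice. The elements of $1$ provide terms $z_s$.

It is decidable whether a finitely presented model has a point. Indeed, either all of them do, or having a point and being initial are complementary c.e.\ conditions. A point of the free model $\ang{x:s}$ gives a term $b_s$, and $b_sz_s=\id$ because $1$ has only one endomorphism. If $\ang{x:s}$ has no point then it is initial, so $s$ is a singleton in every model. We delete such sorts, turning operations with values in them into predicates, or dropping these operations if $L$ is total. Finally, add a variable $o:O$ to every context, and give every nullary symbol an argument of sort $O$, with an axiom saying that it does not depend on this argument.

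The resulting theory $L_0$ is based. Its non-empty models correspond to the models of $L$ that have a point, and it has one further model, the empty one. If the initial model of $L$ has no point, then it is strict initial and corresponds to the empty model. The correspondence is effective, since a nullary symbol holds, or is defined, exactly when $L$ proves this or it is so at some $o$. If the initial model has a point, then it is terminal and every model has exactly one point. In that case a constant of sort $O$ merely excludes the empty model.
\end{proof}

\section{Algebra of lists}\label{sec:lists}

In this section and in \S\ref{sec:finite}, theories are based. Each new sort tacitly comes with operations $b,z$ satisfying $bz=\id$, and each new symbol with the axiom that it fixes points.

\begin{definition}
A \emph{list} over a sort $S$ is a sequence $x=(x_n)_{n\in\N}$ in $S$ that is eventually equal to $z(o)$ for some $o\in O$. This $o$ is the \emph{base} $b(x)$ of the list. The constant list with base $o$ is $z(o)$, and the set of lists is $\List S$.
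\end{definition}

In a computable model we code a list by its base and its shortest initial segment beyond which it is $z(o)$. The usual head, tail and prefixing operations are then computable.

\begin{theorem}[Tennenbaum theorem for lists]\label{thm:lists}
For every sort $S$ there is a determined extension by one sort $H$, finitely many total operations and finitely many identities, in which $H$ is $\List S$ with its head, tail and prefixing operations.
\end{theorem}

We first give the equations, then solve them in $\List S$, and finally rule out all other computable models.

\subsection{The equations}
We start with $\hd\colon H\to S$, $\tl\colon H\to H$ and $\cons\colon S\times H\to H$, subject to
\begin{equation}\tag{L1}\label{L1}
\cons(\hd x,\tl x)=x,\quad \hd\cons(a,x)=a,\quad \tl\cons(a,x)=x,\quad b\tl=b.
\end{equation}
Write $0$ for $zb\colon H\to H$, and put $\dl x=\cons(zbx,x)$. All further symbols are operations $f\colon H\to H$, and for each we impose $bf=b$. Add $\ev,\ins,\sh$, abbreviate $\od=\ev\tl$, and require
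\begin{gather}
\hd\ev=\hd,\qquad \tl\ev=\ev\tl\tl,\tag{L2}\label{L2}\\
\ev\ins=\id,\qquad\od\ins=0,\qquad\ev\sh=0,\qquad\od\sh=\id.\tag{L3}\label{L3}
\end{gather}
Whenever we use the notation $f^*$ for a unary term $f$ on $H$, it is a further symbol with
\begin{equation}\tag{L4}\label{L4}
\ev f^*=f\ev,\qquad \od f^*=f^*\od.
\end{equation}
We write $f^{[i]}$ for the result of starring $i$ times.

The $n$th \emph{row} of $x$ is $x\ang n=\ev\od^n x$. For $c\in\N^r$ put $x\ang c=x\ang{c_1}\cdots\ang{c_r}$. In any model of the equations,
\[
(f^*x)\ang n=f(x\ang n),\quad (\od x)\ang n=x\ang{n+1},\quad(\sh x)\ang{n+1}=x\ang n,\quad(\ins x)\ang 0=x.
\]
For $1\le i\le r$ put
\[
T_i=\od^{[i-1]},\quad U_i=\sh^{[i-1]},\quad Z_i=(\ins\ev)^{[i-1]},\quad T=\tl^{[r]},\quad U=\dl^{[r]}.
\]
With $1_i$ the $i$th unit vector, it follows that in any model
\begin{equation}\label{eq:rows}
\begin{gathered}
(T_ix)\ang c=x\ang{c+1_i},\qquad (U_ix)\ang{c+1_i}=x\ang c,\qquad (Z_ix)\ang c=x\ang c\ \text{ if }c_i=0,\\
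(Tx)\ang c=\tl(x\ang c),\qquad (Ux)\ang c=\dl(x\ang c).
\end{gathered}
\end{equation}

Now consider a machine with $r$ counters~\cite{Min67}, a start state $q_0$, and halting states $\mathrm{acc}$ and $\mathrm{rej}$. Every other state $q$ is of one of two kinds. An \emph{increment} adds one to counter $i$ and passes to $q'$. A \emph{test} subtracts one from counter $i$ and passes to $q'$ if that counter is positive, and passes to $q''$ otherwise. We add an operation $P_q$ for each state, with
\begin{equation}\tag{L5}\label{L5}
\begin{aligned}
&P_{\mathrm{acc}}=\id,\qquad P_{\mathrm{rej}}=0,\\
&P_q=U\,T_i\,P_{q'}\,U_i\,T&&\text{if $q$ is an increment},\\
&T_i\,P_q=U\,P_{q'}\,T_i\,T,\qquad Z_i\,P_q=Z_i\,U\,P_{q''}\,T&&\text{if $q$ is a test}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:step}
Suppose that the machine moves from configuration $(q,c)$ to $(p,d)$ in one step. In any model of \eqref{L1}--\eqref{L5}, for each $x$ there is $y$ with
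\[
by=bx,\qquad y\ang d=\tl(x\ang c),\qquad (P_qx)\ang c=\dl\bigl((P_py)\ang d\bigr).
\]
\end{lemma}
\begin{proof}
Take $y=U_iTx$ for an increment, $y=T_iTx$ for a test with $c_i>0$, and $y=Tx$ for a test with $c_i=0$. Apply \eqref{eq:rows} to the corresponding equation of \eqref{L5}, at row $d$ in the second case and at row $c$ in the others.
\end{proof}

\subsection{The computable models}
\begin{lemma}\label{lem:standard}
On $\List S$, equations \eqref{L2}--\eqref{L5} have exactly one solution. It is computable and commutes with homomorphisms. The entries of a list $x$ are indexed bijectively by the \emph{positions} $(c,t)\in\N^r\times\N$, the entry at $(c,t)$ being $x\ang c_t$. The operation $P_q$ keeps this entry if the machine started in $(q,c)$ accepts within $t$ steps, and replaces it by $zbx$ otherwise.
\end{lemma}
\begin{proof}
Equation \eqref{L2} says that $(\ev x)_m=x_{2m}$. Hence
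\[
x\ang n_m=x_{2^n(2m+1)-1}.
\]
The index on the right is a bijection $\N^2\to\N$, so a list is the same as a sequence of rows with a common base, almost all of them constant. Iteration gives the claim about positions. Equations \eqref{L3} and \eqref{L4} prescribe exactly the rows of $\ins x$, $\sh x$ and $f^*x$, and so have unique solutions.

The stated $P_q$ satisfy \eqref{L5}. For a non-halting $q$, both sides have the entry $zbx$ at every position with $t=0$. They agree at the other positions because a configuration accepts within $t+1$ steps exactly when its successor accepts within $t$ steps. Conversely, Lemma~\ref{lem:step} forces the stated value of $(P_qx)\ang c_t$, by induction on $t$. In all these operations each output entry is a prescribed input entry or $zbx$, and a bound on the support is computable. This gives naturality and computability.
\end{proof}

We call $P_{q_0}$ the \emph{mask} of the machine.

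\begin{proof}[Proof of Theorem~\ref{thm:lists}]
Use \eqref{L1}--\eqref{L5} for a machine that, started on $c_e=(e,0,\dots,0)$, rejects if $e\in J_0$ and accepts if $e\in J_1$. By induction along a run, Lemma~\ref{lem:step} shows that in any model
\begin{align*}
(P_qy)\ang c&=0(y)&&\text{if $(q,c)$ rejects},\\
\tl^n\bigl((P_qy)\ang c\bigr)&=\tl^n(y\ang c)&&\text{if $(q,c)$ accepts in $n$ steps}.
\end{align*}
Take a computable model and $x\in H$. The element $y_e=\sh^e\ins^rx$ has the same base as $x$ and satisfies $y_e\ang{c_e}=x$. The set
\[
\{e\mid (P_{q_0}y_e)\ang{c_e}=0(x)\}
\]
is decidable and contains $J_0$. It therefore contains some $e\in J_1$. If $c_e$ is accepted in $n$ steps, we obtain $\tl^nx=\tl^n0(x)=0(x)$.

By \eqref{L1}, every element of $H$ thus arises from some $z(o)$ by finitely many applications of $\cons$. So $x\mapsto(\hd\tl^mx)_m$ is a bijection $H\to\List S$ preserving $b,z,\hd,\tl,\cons$. It is computable, because we can search for $n$. By Lemma~\ref{lem:standard} it preserves the remaining operations, and every computable model of the original theory has a functorial expansion of this form.
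\end{proof}

\subsection{Further operations}
\begin{lemma}\label{lem:ops}
Each of the following can be added by a finite determined extension, consisting of total operations and identities when $f$ is total:
\begin{enumerate}
\item for $f\colon S\pto S'$, the entrywise operation $\map f\colon\List S\pto\List S'$;
\item for base-preserving $f\colon\List S\pto\List S'$, the rowwise operation $f^*$;
\item the transposition $\tau$ on $\List S$, with $(\tau x)\ang n_m=x\ang m_n$;
\item the diagonal $\diag\colon\List\List S\to\List S$, with $(\diag Y)_n=(Y_n)_n$;
\item the mask of any counter machine.
\end{enumerate}
Here $\map f$ and $f^*$ are defined exactly when $f$ is defined on every entry, respectively row.
\end{lemma}
\begin{proof}
For (1), use $(\map f)(x)\simeq\cons(f\hd x,(\map f)(\tl x))$. For (2), say that $f^*x$ is defined if and only if $f\ev x$ and $f^*\od x$ are, and that \eqref{L4} then holds. New symbols fix points, so uniqueness follows by induction on the least $n$ for which $\tl^nx$, respectively $\od^nx$, is constant. For (3) and (4), use an auxiliary operation $\col$ and
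\begin{gather*}
\hd\col=\hd,\qquad\tl\col=\col\od,\qquad\ev\tau=\col,\qquad\od\tau=\tau\tl^*,\\
\hd\diag=\hd\hd,\qquad\tl\diag=\diag\tl(\map\tl).
\end{gather*}
By induction on $n$, these equations say precisely that $(\col x)_n=x\ang n_0$ and that $\tau$ and $\diag$ are as stated. Item (5) is Lemma~\ref{lem:standard}. All the operations are computable and natural.
\end{proof}

\section{Ultimate equations}\label{sec:ultimate}

Being eventually constant is one instance of a general kind of infinitary axiom. In this section the theory need not be based.

\begin{definition}
An \emph{ultimate equation} is a sequence of equations $s_n(\bar x)=t_n(\bar x)$, $n\in\N$, in a fixed context, between terms built from total operations. A model satisfies it with \emph{modulus} $m$ if $s_n(\bar a)=t_n(\bar a)$ whenever $n\ge m(\bar a)$. Let $\mathcal U$ be a computable family of ultimate equations. Then $\Comp(L,\mathcal U)$ is the full subcategory of $\Comp(L)$ on the models that satisfy them with uniformly computable moduli. An index of such a model includes one for the moduli.
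\end{definition}

When each equation implies the next, a modulus can be found by search. For instance, $x^{n!}=1$ defines the computable torsion groups.

\begin{theorem}\label{thm:ultimate}
If $L$ is c.e., there is a c.e.\ extension $L'$, by total operations and identities, whose reduct functor is an equivalence $\Comp(L')\to\Comp(L,\mathcal U)$. If $L$ is based and the contexts in $\mathcal U$ are non-empty, then $L'$ can be taken to be based.
\end{theorem}
\begin{proof}
We treat one ultimate equation; the construction is uniform. Let $X$ be the product of the sorts of $\bar x$, and let $Y_n$ be the sort of $t_n$. We add a sort $Z$, intended to be
\[
Z_0=\{(a,(y_n)_n)\mid a\in X,\ y_n\in Y_n,\ y_n=t_n(a)\text{ for almost all }n\}.
\]
The new operations are a tuple $p\colon Z\to X$, together with
\[
c_n\colon Z\to Y_n,\qquad i_n\colon X\times Y_0\times\dots\times Y_{n-1}\to Z,\qquad\sigma\colon X\to Z,\qquad h_e\colon Z\to Z.
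\]
Put $r_n(u)=i_n(pu,c_0u,\dots,c_{n-1}u)$. The axioms are
\begin{gather*}
p\,i_n(a,\bar y)=a,\qquad c_m\,i_n(a,\bar y)=y_m\ \ (m<n),\qquad i_{n+1}(a,\bar y,t_n(a))=i_n(a,\bar y),\\
p\,\sigma(a)=a,\qquad c_n\,\sigma(a)=s_n(a),
\end{gather*}
and, for a fixed enumeration of $J_1$,
\begin{align*}
h_e&=\id&&\text{if }e\in J_0,\\
h_e&=r_k&&\text{if $e$ enters $J_1$ at stage $k$},\\
r_nh_e&=r_n&&\text{if $e$ does not enter $J_1$ before stage $n$}.
\end{align*}

Suppose that $M\in\Comp(L,\mathcal U)$. On $Z_0$ let $p,c_n$ be the projections, and let $i_n$ complete a finite sequence with the values $t_m(a)$. The map $\sigma(a)=(a,(s_n(a))_n)$ is computable using the modulus. Let $h_e$ be $r_k$ if $e$ enters $J_1$ at stage $k$, and the identity if $e\notin J_1$. To compute $h_eu$, find $n$ with $r_nu=u$ and enumerate $J_1$ up to stage $n$. Later stages do not matter, as $r_ku=u$ for $k\ge n$. The axioms hold, and the expansion is functorial in $M$.

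Conversely, take a computable model of $L'$ and $u\in Z$. The decidable set $\{e\mid h_eu=u\}$ contains $J_0$, so it meets $J_1$. Hence $u=r_ku$ for some $k$. By the first line of axioms the images of the $i_n$ increase, and $r_n$ is a retraction onto the $n$th image. So $u\mapsto(pu,(c_nu)_n)$ is a computable bijection $Z\to Z_0$, preserving $p,c_n,i_n,\sigma$. Searching for $k$ with $r_k\sigma(a)=\sigma(a)$ gives a modulus. The axioms prescribe $h_e$ for $e\in J_1$. For $e\notin J_1$ we have $r_nh_e=r_n$ for all $n$, whence $h_e=\id$.

In the based case put $z_Z(o)=i_0(z(o),\dots,z(o))$, and let $b_Z$ be $b$ applied to the first component of $p$. The new operations on $Z_0$ fix points, so we may add this as an axiom.
\end{proof}

\section{Finite presentations}\label{sec:finite}

We now use lists to compress an infinite based theory. We deal in turn with its operations, its axioms and its sorts.

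\subsection{Families of operations}
A \emph{family} is a sequence of unary symbols $e_n\colon S\pto S'$ between two fixed sorts. Its \emph{packing} is the operation $E\colon\List S\pto\List S'$ given by $(Ex)_n=e_n(x_n)$, which is defined when all these entries are. The result is a list because the $e_n$ fix points.

\begin{lemma}\label{lem:family}
A partial operation $E\colon\List S\pto\List S'$ that fixes points is the packing of a family if and only if it satisfies
\begin{equation}\label{eq:diag}
(\map E)(Y)\dn\ \vdash\ \diag\bigl((\map E)(Y)\bigr)=E(\diag Y).
\end{equation}
The family is unique. It is uniformly partial recursive if and only if $E$ is partial recursive, and it is preserved by the same homomorphisms as $E$.
\end{lemma}
\begin{proof}
A packing satisfies \eqref{eq:diag}, since the $n$th entry of either side is $e_n((Y_n)_n)$. For the converse, write $\iota_n^o(a)$ for the list with $n$th entry $a$ and all other entries $z(o)$. Define $e_n$ by the term
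\[
e_n(a)\simeq\bigl(E\,\iota_n^{b(a)}(a)\bigr)_n.
\]
If $Ex$ is defined, then \eqref{eq:diag} at $Y=\iota_n^o(x)$ gives $E\,\iota_n^o(x_n)=\iota_n^o((Ex)_n)$. Taking $o=b(x_n)$ yields $(Ex)_n=e_n(x_n)$. If instead all $e_n(x_n)$ are defined, put $Y_n=\iota_n^{b(x_n)}(x_n)$. Then $Y$ is a list, $(\map E)(Y)$ is defined and $\diag Y=x$. So $Ex$ is defined.

The remaining claims follow because $e_n$ is given by a term, while $Ex$ is assembled from finitely many values $e_n(x_n)$.
\end{proof}

For a total family, \eqref{eq:diag} is an identity.

\subsection{Axiom schemes}
Consider a finite based theory together with finitely many families. A \emph{scheme} consists of a sequent $\Phi$ in one variable and a c.e.\ set $R\subseteq\N^p$. The atomic formulas of $\Phi$ are equations built from unary symbols of the finite theory and placeholders $\xi_1,\dots,\xi_p$, each assigned to one of the families. The \emph{instances} of the scheme are obtained by choosing $(n_1,\dots,n_p)\in R$ and replacing $\xi_i$ with member $n_i$ of its family.

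\begin{lemma}\label{lem:scheme}
Suppose that the families have been replaced by their packings. After a finite determined extension, the instances of a scheme are jointly equivalent, on computable models, to a single sequent. If the operations are total and $\Phi$ is an identity, only total operations and identities are needed.
\end{lemma}
\begin{proof}
Take a machine with $r\ge p$ counters that accepts $c$ exactly when $(c_1,\dots,c_p)\in R$, and let $P$ be its mask. Let $E$ be the packing of the family $(e_n)$ assigned to $\xi_i$. The operation $E^*$ acts on entry $m$ of each row by $e_m$. Thus $\tau E^*\tau$ acts on the whole of row $n$ by $e_n$, and
\[
E^{(i)}=(\tau E^*\tau)^{[i-1]}
\]
acts on the entry at position $(c,t)$ by $e_{c_i}$. Obtain $\widehat\Phi$ from $\Phi$ by replacing $\xi_i$ with $E^{(i)}$, each fixed symbol $f$ with $\map f$, and the variable with $Px$, where $x$ ranges over lists. Lemma~\ref{lem:ops} supplies all these operations.

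An atomic formula of $\widehat\Phi$ holds at $x$ exactly when, at every position $(c,t)$, the corresponding formula with indices $c_1,\dots,c_p$ holds of the entry of $Px$. At a position erased by $P$ this entry is $zbx$, where every atomic formula holds. At any other position, $(c_1,\dots,c_p)\in R$. So the instances imply $\widehat\Phi$.

Conversely, take $\bar n\in R$ and an element $a$. Choose a position $(c,t)$ kept by $P$ with $(c_1,\dots,c_p)=\bar n$. Applying $\widehat\Phi$ to the list with $a$ in this position and $zba$ elsewhere gives the instance $\bar n$ at $a$.
\end{proof}

\subsection{Sums of sorts}
A \emph{product condition} on total unary operations $X\leftarrow W\to Y$ asserts that they induce a bijection $W\to X\times Y$.

\begin{lemma}\label{lem:unary}
Every based c.e.\ theory is equivalent to one given by unary operations, a c.e.\ set of one-variable axioms of bounded length, and a c.e.\ set of product conditions. For a total theory the operations can be taken total and the axioms identities.
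\end{lemma}
\begin{proof}
Close the sorts under formal binary products, and impose the product conditions on their projections. View each operation as a unary map on a product sort, and each predicate as a partial identity. Form \emph{expressions} from these, the identities and the projections, using composition, pairing and the meet $\alpha\wedge\beta$. The meet is the common value of $\alpha$ and $\beta$ where they agree.

Take a unary symbol for every expression. Impose axioms saying that identities and predicates are total and partial identities respectively, and axioms defining each compound expression from its two immediate parts. For example, $\ang{\alpha,\beta}(x)$ is defined exactly when $\alpha(x)$ and $\beta(x)$ are, and these are then its projections. The axioms have one variable and bounded length. By induction they give each expression its intended meaning.

Every term is given by an expression, and every conjunction $\varphi$ is the domain of an expression $\alpha_\varphi$. Replace each axiom $\varphi\vdash\psi$ by $\alpha_\varphi(x)\dn\vdash\alpha_\psi(x)\dn$. In the total case, omit meets and replace each identity by an equation between two expressions. On a product sort, $z$ is defined by pairing and $b$ through the first projection.
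\end{proof}

\begin{theorem}\label{thm:finite}
For every based c.e.\ theory $L$ there is a finite based theory $L'$, total if $L$ is, and an equivalence $\Comp(L)\simeq\Comp(L')$ that preserves the sort $O$.
\end{theorem}
\begin{proof}
Put $L$ in the form of Lemma~\ref{lem:unary}, with sorts $X_0=O,X_1,X_2,\dots$ and base operations $z_n,b_n$. Given a model, form
\[
G=\{(o,(x_n)_n)\mid x_n\in X_n,\ x_n=z_n(o)\text{ for almost all }n\},
\]
with the evident $b$ and $z$. Let $\pi_n\colon G\to X_n$ be the projection. Let $\iota_n(x)$ be the element with base $o=b_n(x)$, with $x$ in place $n$, and with $z_m(o)$ in every other place $m$. Put $\rho_n=\iota_n\pi_n$, and put $e_\alpha=\iota_m\alpha\pi_n$ for each symbol $\alpha\colon X_n\pto X_m$. These operations on $G$ fix points. The construction is functorial and effective.

We axiomatise it using the sorts $O$, $G$ and $G^2$. The last is made into the product by a pairing operation and projections $\mathrm{pr}_1,\mathrm{pr}_2$. There are families $(\rho_n)$ and $(e_\alpha)$, and two families $u_i\colon G\to G^2$ and $v_i\colon G^2\to G$ indexed by the product conditions. Only the $e_\alpha$ may be partial. The axioms are as follows.
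\begin{enumerate}
\item $\rho_n\rho_n=\rho_n$, $\ \rho_m\rho_n=zb\rho_n$ for $m\ne n$, and $\rho_0=zb\rho_0$.
\item $e_\alpha\simeq\rho_me_\alpha\rho_n$ for $\alpha\colon X_n\pto X_m$, and $e_{b_n}=zb\rho_n$.
\item Each axiom of $L$, with $e_\alpha$ in place of $\alpha$ and $\rho_nx$ in place of a variable of sort $X_n$.
\item If the $i$th product condition is $X_l\xleftarrow{\alpha}X_n\xrightarrow{\beta}X_m$, then
\begin{gather*}
\mathrm{pr}_1u_i=e_\alpha,\qquad\mathrm{pr}_2u_i=e_\beta,\qquad v_iu_i=\rho_n,\\
e_\alpha v_i=\rho_l\,\mathrm{pr}_1,\qquad e_\beta v_i=\rho_m\,\mathrm{pr}_2,\qquad\rho_nv_i=v_i.
\end{gather*}
\item With $\Pi$ the packing of $(\rho_n)$, there are total operations $\delta\colon G\to\List G$ and $\gamma\colon\List G\to G$ such that
\[
\diag(\map\delta)=\Pi,\qquad b\delta=b,\qquad\gamma\delta=\id,\qquad\delta\gamma=\Pi.
\]
\end{enumerate}
They hold in the structure built above, with $\delta(g)=(\rho_ng)_n$ and $\gamma(x)=(bx,(\pi_nx_n)_n)$, and with $u_i,v_i$ given by the product decompositions.

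Conversely, take a computable structure satisfying (1)--(5), with standard lists. Let $X_n$ be the set of fixed points of $\rho_n$; thus $X_0=z(O)$. By (2), the $e_\alpha$ are determined by their restrictions $X_n\pto X_m$, and $z_n,b_n$ are the restrictions of $z,b$. By (3) the restrictions satisfy the axioms of $L$. By (4) they satisfy the product conditions, and $u_i,v_i$ are determined. So we have recovered a computable model of $L$.

The first equation of (5) says that $\delta(g)_n=\rho_ng$ for all $g$ and $n$. The last two say that $\delta$ is a bijection onto the lists fixed by $\Pi$, and that $\gamma=\delta^{-1}\Pi$. These lists form exactly the set $G$ associated with the recovered model. By (1), $\delta(x)=\iota_n(x)$ for $x\in X_n$. Since also $\pi_n\delta=\rho_n$, the bijection carries $\rho_n$ to $\iota_n\pi_n$ and $e_\alpha$ to $\iota_m\alpha\pi_n$. It is natural and computable, so the two constructions form an equivalence.

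It remains to make the presentation finite. Theorem~\ref{thm:lists} provides the finitely many list sorts required. Lemma~\ref{lem:family} replaces the four families by their packings. The axioms (1)--(4) form a c.e.\ set of one-variable sequents of bounded length, so they are the instances of finitely many schemes, to which Lemma~\ref{lem:scheme} applies. Item (5) is already finite. If $L$ is total, every step uses only total operations and identities.
\end{proof}

The final step is a familiar one; compare~\cite{Bar72}.

\begin{lemma}\label{lem:single}
A finite based theory, possibly extended by a constant, is equivalent to a finite single-sorted theory, which is total if the original is.
\end{lemma}
\begin{proof}
Use the product of the sorts $S_1,\dots,S_k$ as carrier. Embed $S_j$ by $\iota_j$, which fills each other place $i$ with $z_ib_j(x)$. Put $\rho_j=\iota_j\pi_j$ and $m(x_1,\dots,x_k)=(\pi_jx_j)_j$. Impose
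\[
\rho_j\rho_j=\rho_j,\qquad\rho_j\,m(x_1,\dots,x_k)=\rho_jx_j,\qquad m(\rho_1x,\dots,\rho_kx)=x.
\]
These say that the carrier is the product of the fixed sets of the $\rho_j$. Translate symbols and axioms as in (2) and (3) above, argument by argument. For $i\neq j$, require that $\rho_i\rho_j$ equal the translation of $z_ib_j$. This identifies the inclusion of each fixed set with $\iota_j$.
\end{proof}

\section{Exact theories}\label{sec:exact}

A category is \emph{exact} if it is regular and every equivalence relation is a kernel pair. The models of a total theory form an exact category, but an exact LFP category may have too few projectives to be of this form. For computable models this obstruction vanishes.

\begin{theorem}\label{thm:exact}
Let $L$ be a c.e.\ theory such that $\Mod(L)$ is exact. Then $\Comp(L)\simeq\Comp(L',\mathcal U)$ for a total c.e.\ theory $L'$ and a computable family $\mathcal U$ of ultimate equations. If $L$ has enough points, then $L'$ can be chosen to have enough points.
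\end{theorem}

By Theorem~\ref{thm:ultimate}, $\Comp(L)$ is then the computable variety of a total c.e.\ theory. The proof occupies the rest of this section. Let $\mathcal A$ be the category of the models $\ang{\bar x\mid\varphi}$.

\paragraph{\bf Towers of covers.}
A \emph{cover} is a regular epimorphism of $\Mod(L)$ between objects of $\mathcal A$. By finite presentability, covers are the coequalisers of pairs in $\mathcal A$, so they can be effectively enumerated. They are closed under composition and finite coproducts.

\begin{lemma}\label{lem:lift}
Let $g\colon M\to N$ be a regular epimorphism and $a\colon A\to N$ a morphism with $A\in\mathcal A$. There is a cover $q\colon A'\to A$ such that $aq$ factors through $g$.
\end{lemma}
\begin{proof}
The pullback $E\to A$ of $g$ is a regular epimorphism. Write $E$ as a filtered colimit of objects of $\mathcal A$. Their images in $A$ form a directed family of subobjects with union $A$. As $A$ is finitely presentable, one of these images is $A$.
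\end{proof}

Uniformly in $A\in\mathcal A$, we construct a computable tower of covers
\[
A=P^A_0\leftarrow P^A_1\leftarrow P^A_2\leftarrow\cdots
\]
such that, for every cover $q\colon B\to P^A_k$, some $P^A_l\to P^A_k$ factors through $q$. To do so, dovetail through the pairs $(k,q)$. At stage $n\ge k$, apply Lemma~\ref{lem:lift} to $q$ and $P^A_n\to P^A_k$, and find $P^A_{n+1}$ by search. Put
\[
F_A(M)=\colim_k\Hom(P^A_k,M).
\]
The transition maps are injective, so $\Hom(A,M)\subseteq F_A(M)$. The functor $F_A$ preserves finite limits and filtered colimits. By Lemma~\ref{lem:lift} and the choice of tower, it sends regular epimorphisms to surjections. For a word $w=A_1\cdots A_n$, the coproducts $Q^w_k=\coprod_iP^{A_i}_k$ form a tower of covers, and
\[
F_w(M)=\textstyle\prod_iF_{A_i}(M)=\colim_k\Hom(Q^w_k,M).
\]

\paragraph{\bf The total signature.}
The sorts are the objects of $\mathcal A$. There is a symbol $\hat f\colon w\to B$ for each $k$ and each representative of an element $f\in F_B(Q^w_k)$. The maps $F_B(Q^w_{j+1})\to F_B(Q^w_j)$ are surjective, so by search we can lift $f$ to a computable compatible sequence $f_j\in F_B(Q^w_j)$, $j\ge k$. For $a\colon Q^w_j\to M$ with $j\ge k$, put
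\[
\hat f(a)=F_B(a)(f_j).
\]
This defines a functor $F$ from $\Mod(L)$ to total algebras. The identity of $Q^w_k$ gives a tuple $g_k\in F_w(Q^w_k)$. It generates $F(Q^w_k)$, since $f=\hat f(g_k)$.

\begin{lemma}\label{lem:embed}
The functor $F$ is fully faithful. Its essential image is closed under subalgebras, quotients and directed unions.
\end{lemma}
\begin{proof}
Suppose that $F(m)$ is bijective. Then $m$ is monic. Every map from an object of $\mathcal A$ to its codomain factors through $m$ after a cover, and hence factors through $m$. So $m$ is invertible. Being conservative and left exact, $F$ is faithful, and reflects inclusions of subobjects and equivalence relations.

Let a tuple in $F(M)$ be represented by $a\colon Q^w_k\to M$, with image $I$. Since $g_k$ generates $F(Q^w_k)$, the tuple generates $F(I)$. Taking directed unions, every subalgebra of $F(M)$ comes from a subobject of $M$. In particular the graph of a homomorphism $F(M)\to F(N)$ comes from a subobject of $M\times N$. Its projection to $M$ is invertible by conservativity, so $F$ is full.

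A congruence on $F(M)$ is likewise $F(R)$ for an equivalence relation $R$ on $M$. By exactness $R$ is the kernel pair of $M\to M/R$, and so $F(M)/F(R)\cong F(M/R)$. Closure under directed unions holds because $F$ is fully faithful and preserves filtered colimits.
\end{proof}

\paragraph{\bf The ultimate equations.}
Fix a word $w$, and write $Q_k=Q^w_k$. Let $\theta_k$ be the set of equations in variables of type $w$ that hold of $g_k$. These are uniformly c.e.\ congruences on the term algebra, and $\theta_0\supseteq\theta_1\supseteq\cdots$. By Lemma~\ref{lem:embed}, an algebra lies in the essential image of $F$ exactly when each of its tuples, of any type $w$, satisfies some $\theta_k$.

Compute a pair $u,v\colon R\rightrightarrows Q_{k+1}$ in $\mathcal A$ with coequaliser $Q_{k+1}\to Q_k$. Let $\varepsilon_k$ be the equation $\hat u(\bar x)=\hat v(\bar x)$. Then \emph{$\theta_k$ is generated by $\theta_{k+1}$ and $\varepsilon_k$}. Indeed, $\varepsilon_k\in\theta_k$. Moreover, by Lemma~\ref{lem:embed} the quotient of $F(Q_{k+1})$ by $(u,v)$ comes from a morphism that coequalises $u$ and $v$, and this morphism factors through $Q_k$.

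Enumerate the pairs $(k_j,\alpha_j)$ with $\alpha_j\in\theta_{k_j}$, listing each infinitely often, and put $n_j=\max(j,k_j)$. By the previous paragraph, we can search for a finite set $D_j\subseteq\theta_{n_j}$ such that $\alpha_j$ follows from $D_j$ and the $\varepsilon_i$ with $k_j\le i<n_j$. Put $C_j=D_j\cup\{\varepsilon_j\}\subseteq\theta_j$. Then
\begin{equation}\label{eq:blocks}
\text{a tuple satisfies $\theta_k$ if and only if it satisfies $C_j$ for all $j\ge k$.}
\end{equation}
One direction holds because $C_j\subseteq\theta_k$ for $j\ge k$. For the other, given $\alpha\in\theta_k$, choose $j\ge k$ with $(k_j,\alpha_j)=(k,\alpha)$. Concatenating $C_0,C_1,\dots$ gives an ultimate equation for each $w$. These form $\mathcal U$, and they define the essential image of $F$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $L'$ be the total theory on the signature above, with any c.e.\ set of identities valid in all $F(M)$.

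Suppose that $M$ is computable. Then $F_A(M)$ is an effective union of c.e.\ sets of tuples along computable injections, so it has decidable equality. Thus $F(M)$ is computable. A stage $k$ at which a tuple is represented gives a modulus, by \eqref{eq:blocks}.

Conversely, let $N\in\Comp(L',\mathcal U)$, and identify $N$ with $F(M)$ for an abstract model $M$. By fullness, $\Hom(A,M)$ is the set of elements of $N$ of sort $A$ that satisfy $\theta_0$. This condition is decidable, by \eqref{eq:blocks} and the modulus. Precomposition with a morphism $u$ of $\mathcal A$ is the computable operation $\hat u$. Take the sets $\Hom(\ang{x:s},M)$ as carriers. For each $\varphi$ we can then enumerate the tuples satisfying it, by projecting from $\Hom(\ang{\bar x\mid\varphi},M)$. In particular the predicates and the graphs of the operations are uniformly c.e., and $M$ is computable.

The identification of $F(M)$ with $N$ is computable too. It sends the class of $a\colon P^A_k\to M$ to $\hat g(a)$, where $g\in F_A(P^A_k)$ is the class of the identity and $a$ is regarded as an element of $N$ of sort $P^A_k$. Both constructions preserve computable homomorphisms. This gives the equivalence.

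Finally, suppose that $L$ has enough points. As in Lemma~\ref{lem:based}, $1$ lies in $\mathcal A$, and we can decide whether $A\in\mathcal A$ has a point. An object without a point is strict initial, hence subterminal, and so cannot cover $1$. Therefore every cover of $1$ splits. We choose the constant tower for $1$, so that $F_1=\Hom(1,-)$.

The maps $A\to1$ give operations $z_A\colon F_1\to F_A$. Include in $L'$ the identities $\hat f(z(o),\dots,z(o))=z(o)$, which hold by naturality along $o\colon1\to M$. If $A$ has a point, there is an operation $F_A\to F_1$. If not, $F_A$ is constantly a singleton, named by a constant, and we include an identity saying so. Now a model of $L'$ has a point if its sort $1$ is inhabited. Otherwise its sorts of the first kind are empty and those of the second kind are singletons, so it is initial.
\end{proof}

\section{The Variety Theorem for Computable Models}\label{sec:variety}

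We can now assemble the reductions. For theories with enough points:
\begin{center}
\fbox{The computable varieties of c.e.\ theories are exactly those of finite theories.}
\end{center}

\begin{theorem}\label{thm:main}
Let $L$ be a c.e.\ partial theory with enough points.
\begin{enumerate}
\item $\Comp(L)$ is effectively equivalent to the computable variety of a finite single-sorted partial theory.
\item The same holds for $\Comp(L,\mathcal U)$, for every computable family $\mathcal U$ of ultimate equations. If $L$ is total, the finite theory can be taken to be total.
\item If $\Mod(L)$ is exact, then $\Comp(L)$ is effectively equivalent to the computable variety of a finite single-sorted total theory.
\end{enumerate}
\end{theorem}
\begin{proof}
For (2), pass to a based theory by Lemma~\ref{lem:based}. The translation of terms in its proof carries $\mathcal U$ along, and makes all contexts non-empty. Apply Theorems~\ref{thm:ultimate} and~\ref{thm:finite}. Both preserve the sort $O$, so the constant of Lemma~\ref{lem:based} can be restored if there is one. Conclude by Lemma~\ref{lem:single}. Each step preserves totality.

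Part (1) is the case $\mathcal U=\varnothing$. Part (3) follows from Theorem~\ref{thm:exact} and (2).
\end{proof}

Since total theories are exact, (3) is a computable counterpart of Lawvere's characterisation. Among theories with enough points, finitely based classical varieties and exact c.e.\ partial varieties give rise to the same computable varieties.

\begin{remark}
Neither hypothesis can simply be omitted. The theory with infinitely many sorts and no symbols has infinitely many non-isomorphic subterminal computable models, whereas a finite theory has finitely many. As for exactness, the computable variety of a total theory is regular, because images of computable homomorphisms are computable. Computable categories do not form a regular category. Indeed, the functor that joins two arrows into a composable pair is a regular epimorphism, and its pullback along the composite arrow is a proper monomorphism.
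\end{remark}

\subsection{Examples}

\begin{example}[Higher structures]
A vertex of a simplicial set determines a point, as does an object of a strict $\omega$-category. So the computable simplicial sets are, up to equivalence, the computable algebras of a finitely based variety. The computable strict $\omega$-categories are the computable models of a finite partial theory.
\end{example}

\begin{example}[Pseudovarieties]
Let $\mathbf V$ be a c.e.\ pseudovariety of finite monoids or finite groups. For each $k$, intersect the kernels of all maps from the free algebra on $k$ generators to the first $n$ members of $\mathbf V$. This congruence has finite index, and we can compute finitely many generators for it. As $n$ grows, these form an ultimate equation in which each block implies the next. It says that any $k$ elements generate a member of $\mathbf V$.

Hence the computable algebras that are locally in $\mathbf V$ form the computable variety of a finite total theory. This applies to the locally finite groups, and Theorem~\ref{thm:main} applies in the same way to the torsion groups. In these two categories, two groups of order two have no coproduct, since finite dihedral groups have unbounded order. So the computable variety of a finite theory need not even have binary coproducts.
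\end{example}

Call a theory \emph{additive} if each sort carries an abelian group structure for which all predicates, and the graphs of all operations, are subgroups.

\begin{corollary}[Computable Morita equivalence]
Let $L$ be an additive c.e.\ theory such that $\Mod(L)$ is abelian. Then $\Comp(L)$ is equivalent to the category of computable modules over a finitely presented ring. In particular this holds for the computable modules over any recursively presented ring.
\end{corollary}
\begin{proof}
Let $L'$ be the finite total theory of Theorem~\ref{thm:main}(3). Through the equivalence, each object of $\Comp(L')$ carries a unique internal abelian group structure. It is uniformly computable and preserved by all morphisms. So we obtain a determined extension by adding the group operations and requiring every operation to be additive. An additive $n$-ary operation is a sum of $n$ unary ones, and an identity amounts to finitely many ring relations between these. The resulting theory is that of modules over a finitely presented ring.
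\end{proof}

\begin{example}[Vector spaces and sheaves]
There is a finitely presented ring whose computable modules are equivalent to the computable rational vector spaces. There is another for the quasi-coherent sheaves on $\mathbb P^n_{\mathbb Q}$, $n\ge1$. Here sheaves are presented, as usual, by the graded $\mathbb Q[x_0,\dots,x_n]$-modules for which every map
\[
M_d\to\{(m_i)\in M_{d+1}^{\,n+1}\mid x_im_j=x_jm_i\}
\]
is bijective. This is a c.e.\ partial theory.
\end{example}

\subsection{Equational reasoning}
By Birkhoff's completeness theorem, the identities valid in all models of a finite theory form a c.e.\ set. For computable models they can be as complex as the definition allows.

\begin{corollary}
There is a finite single-sorted total theory for which the set of identities valid in all computable models is $\Pi^0_3$-complete.
\end{corollary}
\begin{proof}
Being an index of a computable model is a $\Pi^0_2$ condition, which gives the upper bound. For hardness, let $W_e$ be the $e$th c.e.\ set. The set of $e$ for which $W_e$ is not cofinite is $\Pi^0_3$-complete~\cite{Soa87}.

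Take a sort $X_e$ for each $e$, with a constant $0$ and unary operations $f_m$ fixing $0$. On $X_e$ impose the ultimate equation $(f_n(x)=0)_n$. For each $m$ impose another, whose $n$th equation is $f_m(x)=x$ if $m$ has not entered $W_e$ by stage $n$, and is $x=x$ otherwise.

If $X_e$ contains some $x\ne0$, then $f_m(x)\ne x$ for almost all $m$, so $W_e$ is cofinite. Conversely, suppose that $W_e$ contains every $m\ge k$. Let $X_e=\{0,1\}$, let $f_m$ be the identity for $m<k$ and zero otherwise, and make the other sorts trivial. This is a computable model with computable moduli.

Apply Theorem~\ref{thm:main}(2). In the resulting finite theory, $X_e$ is the image of a term $\rho_n=\hd\tl^n\delta$, with $n$ computable from $e$. The identity $\rho_n(x)=0$ holds in all computable models exactly when $W_e$ is not cofinite.
\end{proof}

\section{Conclusions and future work}

A partial theory can be recovered from its set-theoretic models, but its computable models retain much less. In the presence of enough points, they cannot distinguish an infinite effective presentation from a finite one, an ultimate equation from an ordinary one, or an exact partial theory from a total one.

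Apart from uniform algorithms, the proofs use only that no decidable set separates $J_0$ from $J_1$. The same finite theories therefore work relative to any oracle that computes no such separation. It would be interesting to formulate this condition for Turing categories, the synthetic setting suggested in~\cite{DLNS}.

Without enough points, Theorems~\ref{thm:ultimate} and~\ref{thm:exact} still apply, but we have not characterised the c.e.\ theories that reduce to finite ones. Nor do we know an axiomatisation of computable varieties that makes no reference to a theory or to an ambient LFP category.

\end{document}
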